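\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage,hyperref}

\newtheorem{X}{X}[section]
\newtheorem{corollary}[X]{Corollary}
\newtheorem{lemma}[X]{Lemma}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{theorem}[X]{Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}

\title{The orderings that occur in prime ideal races}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shanks and R\'enyi asked whether the contestants of a prime number race appear in every possible order. In number fields they need not, since Fiorilli and Jouve have found races with a permanent winner. We determine which sets of orderings can occur. Assuming only the Riemann hypothesis for Dedekind zeta functions, we attach to every rational affine subspace of $\R^r$ infinitely many races between $r$ Frobenius classes whose recurring orderings are exactly those of the points of the subspace. Under the usual linear independence hypothesis, we show that lexicographic combinations of these sets give the complete list of possibilities. Under the same hypotheses, the partial orders formed by extreme Chebyshev biases are exactly the series-parallel ones, and deciding whether a set of orderings comes from a race is equivalent to Hilbert's tenth problem over $\Q$.
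\end{abstract}
\maketitle

\section{Introduction and statement of results}

The observation that the primes $3 \bmod 4$ tend to be ahead of the primes $1\bmod 4$ dates from 1853 and is due to Chebyshev. Its extension to several residue classes is the race problem of Shanks and R\'enyi~\cite{KT}: does each ordering of $\pi(x;q,a_1),\dots,\pi(x;q,a_r)$ hold for arbitrarily large $x$? Rubinstein and Sarnak~\cite{RS} gave a positive answer under the generalized Riemann hypothesis and the linear independence of the ordinates of the zeros. The second assumption was weakened by Martin and Ng~\cite{MN}. Under the first alone, Kaczorowski~\cite{Ka} proved that the class $1$ is first, and also last, on sets of positive lower density. In the other direction, Ford and Konyagin~\cite{FK} showed that hypothetical zeros off the critical line could forbid certain orderings.

Ng~\cite{Ng} carried the theory over to number fields. There, Fiorilli and Jouve~\cite{FJ} discovered that group theory alone can force one Frobenius class to stay ahead of another for ever. Hayani~\cite{Ha1,Ha2} found many more such extreme biases, and characterized them for two contestants under the standard hypotheses. Bailleul and Hayani~\cite{BH} studied races with several contestants in Galois extensions of $\Q$. The purpose of this paper is to find all the ways in which the Shanks--R\'enyi problem can have a negative answer.

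A \emph{race} consists of a Galois extension of number fields $L/K$ and of distinct conjugacy classes $C_1,\dots,C_r$ of $\Gal(L/K)$, with $r\geq2$. We do not require $L/\Q$ to be Galois. Let $\pi(x;L/K,C)$ count the unramified prime ideals of $K$ of norm at most $x$ with Frobenius class $C$. For $\sigma\in S_r$ put
$$
\pi_i(x):=\frac{[L:K]}{|C_i|}\,\pi(x;L/K,C_i),\qquad
P_\sigma:=\{x\geq 2\colon \pi_{\sigma(1)}(x)>\dots>\pi_{\sigma(r)}(x)\}.
$$
The \emph{pattern} of the race is the set of $\sigma$ for which $P_\sigma$ has positive upper logarithmic density. We will refer to two hypotheses.
\begin{itemize}
\item[ERH:] The non-trivial zeros of every Dedekind zeta function have real part $\frac12$.
\item[LI:] For every finite Galois extension $N/\Q$, the Artin $L$-functions of the irreducible characters of $\Gal(N/\Q)$ are holomorphic away from $1$, and the multiset of the positive ordinates of all their zeros is linearly independent over $\Q$.
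\end{itemize}
Proofs of ERH and of Artin's holomorphy conjecture have recently been announced (see~\cite{ERH1,ERH2}), following Alp\"oge's work on Dirichlet $L$-functions (see~\cite{Liu}). We keep ERH as an explicit hypothesis. If these proofs are granted, the statements below that assume only ERH are unconditional. Linear independence remains open.

An affine subspace $A\subset\R^r$ is \emph{rational} if it is defined over $\Q$. It \emph{separates} $i$ and $i'$ if $y_i-y_{i'}$ does not vanish identically on $A$. Let
$$\cO(A):=\{\sigma\in S_r\colon y_{\sigma(1)}>\dots>y_{\sigma(r)}\text{ for some }y\in A\}.$$

\begin{theorem}\label{thm:main}
Assume ERH. Let $A\subset\R^r$ be a rational affine subspace which separates every pair of indices. There exist infinitely many races such that
\begin{enumerate}
\item for $\sigma\in\cO(A)$, the set $P_\sigma$ has positive lower natural and logarithmic density;
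\item for $\sigma\notin\cO(A)$, the set $P_\sigma$ is bounded.
\end{enumerate}
One can take $L/K$ unramified at all finite places and of degree a power of $2$, with $|C_i|=1$ for all $i$.
\end{theorem}

\begin{remark*}
If $A$ is a point we recover extreme biases, and if $A=\R^r$ every ordering occurs. The intermediate cases are of a different nature. If $A$ is a line in general position, then every two contestants exchange the lead infinitely often, and yet only $\binom r2+1$ orderings recur. For a line through the origin only two orderings recur. The proof of (2) does not use ERH.
\end{remark*}

In an arbitrary race, contestants that are tied at the scale $x^{1/2}/\log x$ may be separated at a smaller scale. We therefore consider \emph{lists} $\cA=(A_1,\dots,A_k)$ of rational affine subspaces of $\R^r$. The \emph{level} of a pair of indices is the least $j$ such that $A_j$ separates it. We let $\cO(\cA)$ be the set of $\sigma\in S_r$ for which there exist $y_j\in A_j$ $(1\leq j\leq k)$ such that
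$$y_{j,\sigma(p)}>y_{j,\sigma(q)}\quad\text{whenever $p<q$ and $j$ is the level of $\{\sigma(p),\sigma(q)\}$.}$$
If some pair has no level, we set $\cO(\cA):=\varnothing$. Thus the contestants are ranked by a generic point of $A_1$, the ties are broken by a generic point of $A_2$, and so on.

\begin{theorem}\label{thm:class}
Assume ERH and LI. In every race, each set $P_\sigma$ has a logarithmic density. A non-empty subset of $S_r$ is the pattern of a race if and only if it equals $\cO(\cA)$ for some list $\cA$.
\end{theorem}

Next we describe how the extreme biases of a single race fit together. Write $i\succ i'$ if $\pi_i(x)>\pi_{i'}(x)$ for all large $x$. This is a strict partial order. A finite partial order is \emph{series-parallel} if it can be built from single points by taking disjoint unions and by placing one order entirely above another.

\begin{theorem}\label{thm:order}
Under ERH, every series-parallel order on $\{1,\dots,r\}$ is the order $\succ$ of infinitely many races, in which incomparable contestants each lead the other on a set of positive lower density. Under ERH and LI, the order $\succ$ of every race is series-parallel.
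\end{theorem}

The rationality condition in Theorem~\ref{thm:class} has the following consequence.

\begin{corollary}\label{cor:h10}
Assume ERH and LI. The problem of deciding whether a given non-empty subset of $S_r$, with $r$ arbitrary, is the pattern of a race is Turing equivalent to Hilbert's tenth problem over $\Q$.
\end{corollary}

We do not remove LI from Theorem~\ref{thm:class}, and we do not settle the Shanks--R\'enyi problem for a given modulus. We avoid LI in Theorem~\ref{thm:main} by using our freedom to choose the field. The sum over zeros in the explicit formula is an almost periodic function of $\log x$. At \emph{negative} arguments, the functional equation expresses it as the tail of a convergent sum over primes, with an error that does not depend on the discriminant. We can therefore prescribe some of its values by prescribing Frobenius elements, and these values then recur for large $x$. The use of almost periodicity to propagate a single value goes back to Kaczorowski~\cite{Ka}.

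In Section~\ref{sec:groups} we construct the groups. Section~\ref{sec:main} constructs the fields and proves Theorem~\ref{thm:main}. The remaining statements are proved in Section~\ref{sec:class}, and Section~\ref{sec:examples} works out the case of three contestants.

\section{Group theoretical results}\label{sec:groups}

Let $G^+$ be a finite group, $G$ a subgroup, $H$ a normal subgroup of $G$, and $C_1,\dots,C_r$ conjugacy classes of $G/H$, with preimages $\widetilde C_i\subset G$. For a race, we choose a finite Galois extension $N/\Q$ containing $L$, and take
$$G^+=\Gal(N/\Q),\qquad G=\Gal(N/K),\qquad H=\Gal(N/L).$$
Put $t_i:=(|G|/|\widetilde C_i|)1_{\widetilde C_i}$ and $f_\ell(g):=g^\ell$. For squarefree $\ell\geq1$, let $s_\ell\colon G^+\to\Q^r$ be the class function whose $i$-th coordinate is ${\rm Ind}_G^{G^+}(t_i\circ f_\ell)$. Its value on a conjugacy class $D$ of $G^+$ is
\begin{equation}\label{eq:s}
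s_\ell(D)=\frac{|G^+|}{|D|}\left(\frac{\#\{g\in G\cap D\colon g^\ell\in\widetilde C_i\}}{|\widetilde C_i|}\right)_{1\leq i\leq r}.
\end{equation}
Let $W_\ell\subset\R^r$ be the span of the values of $s_\ell$, and let $m_\ell\in W_\ell$ be the mean of $s_\ell$. The $i$-th coordinate of $m_\ell$ is the number of $\ell$-th roots in $G/H$ of an element of $C_i$. In particular $m_1=\one:=(1,\dots,1)$. For $d\geq1$ we define the rational affine subspace
$$B_d:=\mu(d)m_d+W_{d/2},$$
where a term whose index is not a squarefree integer is zero. We will see that $B_d$ governs the race at the scale $x^{1/d}/\log x$. The next result says that these subspaces can imitate any list.

\begin{proposition}\label{prop:group}
Let $(A_1,\dots,A_k)$ be a list, and for $0\leq j\leq k$ let $F_j$ be the linear span of $\one,A_1,\dots,A_j$. Let $\ell_1=1$, and let $\ell_2<\dots<\ell_k$ be odd primes. There exist data as above, in which $G^+=S_n$, the group $G$ is solvable and consists of even permutations, and the $C_i$ are distinct central involutions of $G/H$, with the following properties.
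\begin{enumerate}
\item If $1\leq j\leq k$ and $d<2\ell_j$, then $B_d\subset F_{j-1}$.
\item For $1\leq j\leq k$ there is $\lambda_j>0$ such that $B_{2\ell_j}+F_{j-1}=\lambda_jA_j+F_{j-1}$.
\item If $\ell$ is odd, then $m_\ell$ is a positive multiple of $\one$.
\item If $k=1$, then $G$ is a $2$-group, $m_2\neq0$, $W_\ell=W_1$ for odd $\ell$, and $W_\ell=\R m_2$ for even $\ell$.
\end{enumerate}
\end{proposition}

We first determine which elements of a group can be made conjugate in a symmetric group. The downward induction below is familiar from the theory of fusion systems (compare~\cite[\S5]{BLO} and~\cite{Pa}).

\begin{lemma}\label{lem:fusion}
Let $\sim$ be an equivalence relation on a finite group $G$. Assume that elements generating conjugate subgroups are equivalent, that equivalent elements have the same order, and that $g\sim g'$ implies $g^\nu\sim g'^\nu$ for all $\nu\geq1$. Then $G$ embeds in some $S_n$, as a group of even permutations, so that two elements of $G$ are conjugate in $S_n$ if and only if they are equivalent.
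\end{lemma}

\begin{proof}
We build a formal combination, with non-negative rational coefficients, of the $G$-sets $G/C$ with $C$ cyclic. Let ${\rm fix}(g)$ be the corresponding combination of numbers of fixed points.

We treat the orders $e$ of the elements of $G$ in decreasing order. If $|C|=e$, then an element of order at least $e$ has a fixed point on $G/C$ exactly when it generates a conjugate of $C$. By adding multiples of these sets, we can therefore give ${\rm fix}$ any sufficiently large rational value on the generators of each conjugacy class of cyclic subgroups of order $e$, without changing it on elements of larger order. We choose these values to be equal on equivalent elements and distinct on inequivalent ones. When $e=1$ we add one copy of $G/\{1\}$. After clearing denominators and doubling, we have a faithful action by even permutations.

The cycle type of $g$ is determined by the numbers ${\rm fix}(g^\nu)$, so equivalent elements have the same cycle type. Conversely, two elements of the same cycle type have the same order and the same number of fixed points, and hence are equivalent.
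\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:group}]
Write $A_j=a_j+U_j$, with $a_j\in\Q^r$ and $U_j$ a rational linear subspace. For each $j$ choose finitely many vectors $v_{j,c}\in\Z_{\geq0}^r$ which, together with $\one$, span $\R\one+U_j$. Choose also vectors with positive integer coordinates
$$b_1\in\R\one-\R_{>0}\,a_1,\qquad b_j\in\R\one+\R_{>0}\,a_j\quad(j\geq2).$$
After adding a multiple of $\one$ to $b_1$, we may assume that $n_1:=b_1-\sum_{j\geq2}b_j$ has non-negative coordinates. For $j\geq2$ put $n_j:=\ell_jb_j$. Then $\sum_jn_j/\ell_j=b_1$.

\smallskip
\emph{The group.} Let $\Omega$ be a totally ordered set which is the disjoint union of sets $\Omega_{ij}$ of cardinality $(n_j)_i$, and put $\Omega_i:=\bigcup_j\Omega_{ij}$. Let $H$ be a finite $\F_2$-vector space with $|H|>\sum_{j,c}(v_{j,c})_i$ for all $i$. Define
$$V:=\F_2^r\times H\times\F_2^{\binom\Omega2},\qquad
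\beta(y,y'):=\Big(\Big(\sum_{\omega\in\Omega_i}y_\omega y'_\omega\Big)_{i},\ 0,\ (y_\omega y'_{\omega'})_{\omega<\omega'}\Big)\in V$$
for $y,y'\in\F_2^\Omega$. Since $\beta$ is bilinear, the rule
$$(z,y)(z',y')=(z+z'+\beta(y,y'),\,y+y')$$
makes $\Gamma:=V\times\F_2^\Omega$ a group. The subgroup $V$ is central, and $(z,y)^2=\beta(y,y)\in V$. Let $g_1,\dots,g_r\in V$ be the standard basis of $\F_2^r$. The last component of $\beta(y,y)$ vanishes exactly when $y$ has at most one non-zero coordinate. Hence $(z,y)^2\in g_iH$ if and only if $y$ is the basis vector indexed by some $\omega\in\Omega_i$, and in that case $(z,y)^2=g_i$.

Let $M:=\prod_j\Z/\ell_j\Z$, written multiplicatively; its first factor is trivial. Let $\Gamma$ act on $M$ through $\F_2^\Omega$, the basis vector indexed by $\omega\in\Omega_{ij}$ acting trivially on the $j$-th factor and by inversion on the others. Put $G:=M\rtimes\Gamma$. The subgroup $V$ is central in $G$, and we let $C_i$ be the image of $g_i$ in $G/H$. Thus $\widetilde C_i=g_iH$.

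\smallskip
\emph{The embedding.} In each set $g_iH\setminus\{g_i\}$, give the label $(j,c)$ to exactly $(v_{j,c})_i$ elements, no element receiving two labels. We say that $g\in G$ \emph{displays} $(j,c)$ if $2\ell_j$ divides the order of $g$ and the involution of $\langle g\rangle$ has the label $(j,c)$. Declare two elements equivalent if they have the same order and either display the same label or both display none.

A power $g^\nu$ displays $(j,c)$ if and only if $g$ does and $2\ell_j$ divides the order of $g^\nu$. Moreover the labelled elements are central. Hence Lemma~\ref{lem:fusion} applies and gives an embedding $G\subset S_n$. By~\eqref{eq:s}, the space $W_\ell$ is spanned by the vectors which count, in a given equivalence class, the solutions of $g^\ell\in g_iH$ for $i=1,\dots,r$.

\smallskip
\emph{Odd $\ell$.} The solutions are the $g=hz$ with $z\in g_iH$, $h\in M$ and $h^\ell=1$. Their number does not depend on $i$, which proves (3). Fix the order $e$ of $h$, a divisor of $\gcd(\ell,|M|)$, so that $g$ has order $2e$. There are $\varphi(e)|H|$ such solutions. If $\ell_j\mid e$, then exactly $\varphi(e)(v_{j,c})_i$ of them display $(j,c)$, and otherwise none does. Therefore
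\begin{equation}\label{eq:odd}
W_\ell=\R\one+\sum_{j\colon\ell_j\mid\ell}U_j\qquad(\ell\text{ odd}).
\end{equation}

\emph{Even $\ell$.} Write $g=h\gamma$, with $h=(h_j)_j\in M$ and $\gamma=(z,y)\in\Gamma$. Since $\ell/2$ is odd, we have $\gamma^\ell=\gamma^2$. So if $g^\ell\in g_iH$, then $y$ is the basis vector indexed by some $\omega\in\Omega_{ij}$. In that case $g^2=h_j^2g_i$, and $g$ is a solution if and only if $h_j=1$ or $\ell_j\mid\ell$. A solution displays no label, because the involution of $\langle g\rangle$ is $g_i$. Its order is $4$ if $h_j=1$, and $4\ell_j$ otherwise.

The solutions of order $4$ are thus counted by the vector $|V||M|\sum_jn_j/\ell_j=|V||M|b_1$. If $j\geq2$ and $\ell_j\mid\ell$, those of order $4\ell_j$ are counted by $|V||M|(\ell_j-1)b_j$. Therefore
\begin{equation}\label{eq:even}
W_\ell=\sum_{j\colon\ell_j\mid\ell}\R b_j,\qquad
m_\ell=\frac{|V||M|}{|H|}\Big(b_1+\sum_{j\colon\ell_j\mid\ell}(\ell_j-1)b_j\Big)\qquad(\ell\text{ even}).
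\end{equation}

\emph{Conclusion.} Property (4) is now clear. If $d$ is odd, then $B_d\subset\R\one$ by (3). If $d<2\ell_j$ is even, then it is divisible by none of $2\ell_j,\dots,2\ell_k$, so \eqref{eq:odd} and~\eqref{eq:even} give $B_d\subset F_{j-1}$. This proves (1). Finally, $B_2=-m_2+\R\one+U_1$, and $B_{2\ell_j}=m_{2\ell_j}+\R\one+U_1+U_j$ for $j\geq2$. By~\eqref{eq:even} and the choice of the $b_j$, this proves (2).
\end{proof}

If a pair $\{i,i'\}$ has level $j$ in $\cA$, then $y_i-y_{i'}$ vanishes on $F_{j-1}$. By (1) and (2), the first of the $B_d$ to separate this pair is $B_{2\ell_j}$. Moreover, the differences attached to the pairs of level $j$ take the same joint values on $B_{2\ell_j}$ as on $\lambda_jA_j$. Consequently, if every pair has a level, then
\begin{equation}\label{eq:same}
\cO(B_1,B_2,\dots,B_{2\ell_k})=\cO(\cA).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

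Let $N/\Q$ be Galois with group $G^+$, and let $s$ be a class function on $G^+$ with values in a real Euclidean space. Write $s=\sum_{\chi\in\Irr(G^+)}\langle s,\chi\rangle\chi$. If $p$ is ramified, $s(\Frob_p^k)$ denotes as usual the average of $s$ over the corresponding coset of the inertia group. Let $\Lambda_s$ be supported on prime powers, with $\Lambda_s(p^k):=s(\Frob_p^k)\log p$, and put
$$\Pi(x;s):=\sum_{2\leq\nu\leq x}\frac{\Lambda_s(\nu)}{\log\nu},\qquad
e_s(\rho):=\sum_{\chi}\langle s,\chi\rangle\ord_{z=\rho}L(z,\chi).$$
Under ERH we define, for $u\neq0$,
$$Z_s(u):=-\lim_{T\to\infty}\sum_{\substack{\rho=\frac12+i\gamma\\|\gamma|\leq T}}e_s(\rho)\frac{e^{i\gamma u}}{\rho},$$
the point $\rho=\frac12$ being included. This function takes its values in the real span of the values of $s$.

\begin{lemma}\label{lem:explicit}
Assume ERH.
\begin{enumerate}
\item The partial sums converge to $Z_s$ for the norm $\|F\|:=\sup_{v\in\R}(\int_v^{v+1}|F|^2)^{1/2}$.
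\item For non-integral $x\geq2$ we have $Z_s(\log x)\ll(\log x)^2$ and
$$\Pi(x;s)=\langle s,1\rangle\,{\rm li}(x)+\frac{x^{\frac12}}{\log x}\Big(Z_s(\log x)+O\Big(\frac1{\log x}\Big)\Big).$$
\item If $G^+=S_n$ and $\langle s,1\rangle=0$, then for non-integral $y\geq2$ we have
$$Z_s(-\log y)=y^{\frac12}\sum_{\nu>y}\frac{\Lambda_s(\nu)}\nu+O(y^{-\frac12}),$$
where the implied constant depends on $n$ and $s$ but not on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Artin's induction theorem, $\mathcal D(z):=\sum_\nu\Lambda_s(\nu)\nu^{-z}$ is a linear combination of logarithmic derivatives of Hecke $L$-functions attached to cyclic subgroups of $G^+$. Hence the classical explicit formulas apply to it (see~\cite{LO}), and $e_s(\rho)\ll\ord_{z=\rho}\zeta_N(z)$ in the critical strip. In particular $\sum_{|\gamma-T|\leq1}|e_s(\rho)|\ll\log(|T|+2)$.

Majorize the indicator function of $[v,v+1]$ by a multiple of a Fej\'er kernel whose Fourier transform is supported in $[-1,1]$. The terms with $T<|\gamma|\leq T'$ then have squared norm
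$$\ll\sum_{\substack{|\gamma|,|\gamma'|>T\\|\gamma-\gamma'|\leq1}}\frac{|e_s(\rho)||e_s(\rho')|}{|\rho\rho'|}\ll\frac{(\log T)^2}T,$$
which proves (1).

The explicit formula reads $\sum_{\nu\leq x}\Lambda_s(\nu)=\langle s,1\rangle x+x^{1/2}Z_s(\log x)+O(\log x)$, and the bound $Z_s(\log x)\ll(\log x)^2$ is its usual consequence. Partial summation gives (2), since by (1) the integrals of $|Z_s|$ over unit intervals are bounded.

Under the hypotheses of (3), the series $\sum_\nu\Lambda_s(\nu)/\nu$ converges to $\mathcal D(1)$. Applying Perron's formula to $\mathcal D(1+z)$ and moving the contour to the left, we obtain
$$\sum_{\nu>y}\frac{\Lambda_s(\nu)}\nu=\sum_{\rho=\frac12+i\gamma}e_s(\rho)\frac{y^{\rho-1}}{\rho-1}-\sum_{h\geq0}e_s(-h)\frac{y^{-h-1}}{h+1}.$$
By the functional equation, $0\leq\ord_{z=-h}L(z,\chi)\leq\chi(1)$ for $\chi\neq1$. So the last sum is $O(1/y)$, uniformly in $N$. Since the characters of $S_n$ are real, the functional equation also gives $e_s(1-\rho)=e_s(\rho)$. Replacing $\rho$ by $1-\rho$ turns the sum over non-trivial zeros into $y^{-1/2}Z_s(-\log y)$.
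\end{proof}

We now consider a race, with the notation of Section~\ref{sec:groups}. Define
$$Y_d(u):=\mu(d)m_d+\mu(d/2)Z_{s_{d/2}}(2u/d)\in B_d,$$
with the same convention on indices as before. The next lemma refines the inclusion-exclusion argument of~\cite{FJ,Ha1,Ha2}.

\begin{lemma}\label{lem:expansion}
If $N/K$ is unramified at all finite places, then for all $x\geq2$,
\begin{equation}\label{eq:exact}
(\pi_1(x),\dots,\pi_r(x))=\sum_{\ell\text{ \rm squarefree}}\frac{\mu(\ell)}\ell\,\Pi(x^{\frac1\ell};s_\ell).
\end{equation}
For an arbitrary race there is $c\in\Q^r$ such that, if no $B_d$ separates $i$ and $i'$, then $\pi_i(x)-\pi_{i'}(x)=c_i-c_{i'}$ for all large $x$. If $B_d$ is the first to separate $i$ and $i'$, then under ERH we have, for non-integral $x$,
\begin{equation}\label{eq:pair}
\pi_i(x)-\pi_{i'}(x)=\frac{x^{\frac1d}}{\log x}\Big(Y_d(\log x)_i-Y_d(\log x)_{i'}+O\Big(\frac1{\log x}\Big)\Big).
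\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $N/K$ is unramified at the finite places. Artin $L$-functions are invariant under induction, so the $i$-th coordinate of $\Pi(x;s_\ell)$ is $\sum_{\mathcal N\mathfrak p^k\leq x}t_i(\Frob_\mathfrak p^{k\ell})/k$, where $\mathfrak p$ runs over the primes of $K$. M\"obius inversion gives~\eqref{eq:exact}.

Invariance under induction holds for each Euler factor separately. So for an arbitrary race, \eqref{eq:exact} remains true for large $x$ if we delete from $\Pi$ the primes which ramify in $N$ and add a constant vector $c\in\Q^r$. The deletion changes $\Pi(x;s_\ell)$ by $O(\log x)$.

Take the difference of the coordinates $i$ and $i'$. The term of index $\ell$ vanishes identically if $B_{2\ell}$ does not separate $i$ and $i'$, which proves the second assertion. Now let $B_d$ be the first to separate them. The terms with $\ell<d/2$ vanish, and the two coordinates of $m_\ell$ agree for $\ell<d$. By Lemma~\ref{lem:explicit}(2), the terms $\ell=d/2$ and $\ell=d$, when present, give the right hand side of~\eqref{eq:pair}. The other terms contribute $O(x^{1/(d+1)}(\log x)^2)$.
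\end{proof}

The following greedy argument, of L\'evy--Steinitz type, will be applied first to primes and later to zeros.

\begin{lemma}\label{lem:greedy}
Let $E$ be a Euclidean space and $0<\kappa\leq1$. For $\nu$ in a finite set, let $\alpha_\nu>0$ and let $\mathcal S_\nu\subset E$ be a set of vectors of length at most $\alpha_\nu$. Assume that for each $\nu$ and each $e\in E$, some $z\in\mathcal S_\nu$ satisfies $z\cdot e\geq\kappa\alpha_\nu|e|$. If $v\in E$ and $\sum_\nu\alpha_\nu\geq2|v|/\kappa$, then there are $z_\nu\in\mathcal S_\nu$ with
$$\Big|v-\sum_\nu z_\nu\Big|\leq\frac2\kappa\max_\nu\alpha_\nu.$$
\end{lemma}

\begin{proof}
Choose the $z_\nu$ one at a time, applying the hypothesis to the current remainder $e$, which is initially $v$. If $|e|\geq\alpha_\nu/\kappa$, then $|e-z_\nu|^2\leq|e|^2-\kappa\alpha_\nu|e|$, so $|e-z_\nu|\leq|e|-\kappa\alpha_\nu/2$. Otherwise $|e-z_\nu|\leq2\alpha_\nu/\kappa$. Thus the length of the remainder drops by at least $\kappa\alpha_\nu/2$ at each step until it satisfies the stated bound, and it satisfies that bound from then on.
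\end{proof}

Let $w$ be the class function on $S_n$ given by $w(g):=(1_D(g)-|D|/n!)_D$, where $D$ runs over the conjugacy classes. It has mean zero. Let $E$ be the span of its values. The next result is our substitute for LI. The idea of prescribing the small primes and averaging over the others is borrowed from Voronin's universality theorem~\cite{Vo}.

\begin{proposition}\label{prop:fields}
Assume ERH. Let $n\geq2$, let $\ell_1,\dots,\ell_k$ be distinct positive integers, and let $\mathcal U$ be a finite family of non-empty open subsets of $E^k$. There are infinitely many $S_n$-extensions $N/\Q$ with the following properties.
\begin{enumerate}
\item Each inertia group at a finite place is trivial or generated by a transposition.
\item There are $\eta,T>0$ such that, for every $U\in\mathcal U$, the set
$$\{u\in\R\colon (Z_w(u/\ell_1),\dots,Z_w(u/\ell_k))\in U\}$$
meets every interval of length $T$ in measure at least $\eta$.
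\end{enumerate}
\end{proposition}

\begin{proof}
For each $U$, choose a point $(\zeta_{U,1},\dots,\zeta_{U,k})\in U$ and a number $\theta_U>0$, so that all the quotients $\theta_U/\ell_j$ are distinct. Let $Q$ be a large parameter. Arrange the numbers $Q^{\theta_U/\ell_j}$ as $y_1<\dots<y_J$, let $\zeta_1,\dots,\zeta_J$ be the corresponding points $\zeta_{U,j}$, and put $Y=y_{J+1}:=y_J^2$. Then $y_{a+1}/y_a\to\infty$ as $Q\to\infty$. Implied constants are independent of $Q$ and $N$.

\smallskip
\emph{The primes up to $Y$.} We choose a conjugacy class $\phi_p$ of $S_n$ for each $p\leq Y$. For $p\leq y_1$ we take the class of $n$-cycles. Suppose that $\phi_p$ has been chosen for $p\leq y_a$, and put
$$R_a:=\sum_{\substack{p\leq y_a,\ h\geq2\\p^h>y_a}}\frac{w(\phi_p^h)\log p}{p^h}\ll y_a^{-\frac12}.$$
Since $w$ has mean zero and its values span $E$, we have $\max_gw(g)\cdot e\gg|e|$ for $e\in E$. By Lemma~\ref{lem:greedy} we can choose $\phi_p$ for $y_a<p\leq y_{a+1}$ so that
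\begin{equation}\label{eq:steer}
\sum_{y_a<p\leq y_{a+1}}\frac{w(\phi_p)\log p}p=y_a^{-\frac12}\zeta_a-R_a+O\Big(\frac{\log y_a}{y_a}\Big).
\end{equation}
In particular this sum is $O(y_a^{-1/2})$.

\smallskip
\emph{The field.} Among the monic polynomials of degree $n$ over $\F_p$, the squarefree ones with factorization type $D$ have proportion $|D|/n!+O(1/p)$. Since $y_1$ is large, and irreducible polynomials exist for all $p$, we can fix for each $p\leq Y$ a squarefree one of type $\phi_p$. Let $f$ be chosen uniformly among the monic integer polynomials of degree $n$ which have these reductions and have coefficients in $[-X,X]$. Let $N$ be its splitting field. We let $X\to\infty$ with $Q$ fixed.

By van der Waerden's theorem~\cite{vdW}, $\Gal(N/\Q)=S_n$ with probability $1-o(1)$. In that case $\Frob_p=\phi_p$ for $p\leq Y$. The polynomials with at most $n-2$ distinct roots form a closed subset of codimension at least $2$. By Ekedahl's sieve (\cite{Ek}, see also~\cite[Lemma 21]{PS}), the probability that $f$ reduces into this subset modulo some $p>Y$ is $O(1/Y)+o(1)$. If $f\bmod p$ has at least $n-1$ distinct roots in $\overline\F_p$, then an inertia group at $p$ can only exchange two congruent roots of $f$. So (1) holds with probability $1-O(1/Y)-o(1)$.

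We claim that, with probability at least $\frac12$ when $Q$ and then $X$ are large,
\begin{equation}\label{eq:tail}
\Big|\sum_{p>Y}\frac{w(\Frob_p)\log p}p\Big|\leq Y^{-\frac13}.
\end{equation}
Let $d_N$ be the absolute discriminant of $N$, so that $\log d_N\ll\log X$. The effective Chebotarev theorem under ERH~\cite{LO} gives $\sum_{p\leq x}w(\Frob_p)\log p\ll x^{1/2}\log x\log(d_Nx)$. Hence the primes $p>(\log X)^3$ contribute $o(1)$ to~\eqref{eq:tail}.

For $Y<p\leq(\log X)^3$, let $\xi_p$ be the value of $w$ on the factorization type of $f\bmod p$ if this polynomial is squarefree, and let $\xi_p=0$ otherwise. The reductions of $f$ modulo any two such primes are uniform and independent, up to an error $O(X^{-1/2})$ in total variation. So $\xi_p$ has mean $O(1/p)$, and the mean square of $\sum_p\xi_p(\log p)/p$ is
$$\ll\sum_{p>Y}\frac{(\log p)^2}{p^2}+\Big(\sum_{p>Y}\frac{\log p}{p^2}\Big)^2+o(1)\ll\frac{\log Y}Y.$$
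We have $w(\Frob_p)=\xi_p$ unless $p$ divides the discriminant of $f$. This happens with probability $O(1/p)$, so these primes contribute $O(1/Y)$ in absolute mean. The claim follows from Markov's inequality.

We now fix an $S_n$-extension $N$ in the family which satisfies (1) and~\eqref{eq:tail}.

\smallskip
\emph{Recurrence.} The powers $p^h$ with $p>y_a$ and $h\geq2$ contribute $O(1/y_a)$ to $\sum_{\nu>y_a}\Lambda_w(\nu)/\nu$. Hence~\eqref{eq:steer} and~\eqref{eq:tail} give, for $1\leq a\leq J$,
$$y_a^{\frac12}\sum_{\nu>y_a}\frac{\Lambda_w(\nu)}\nu=\zeta_a+O\Big(\frac{\log y_a}{y_a^{1/2}}+\Big(\frac{y_a}{y_{a+1}}\Big)^{\frac12}+y_J^{-\frac16}\Big).$$
The error tends to $0$ as $Q\to\infty$, and the left hand side is a right-continuous function of $y_a$.

Put $F(u):=(Z_w(u/\ell_j))_j$, and fix $\varepsilon>0$ such that each $U$ contains the ball of radius $3\varepsilon$ about its chosen point. Take $Q$ large. By Lemma~\ref{lem:explicit}(3), $F$ lies within $\varepsilon$ of that point almost everywhere on some short interval $I_U$ ending at $-\theta_U\log Q$. By Lemma~\ref{lem:explicit}(1), $F$ is a limit of trigonometric polynomials for the norm $\|\cdot\|$. Hence for each $\delta>0$, the set of $\tau$ with $\|F(\cdot+\tau)-F\|<\delta$ meets every sufficiently long interval. If $\delta$ is small, then for each such $\tau$ we have $F\in U$ on at least half of $I_U+\tau$. This proves (2).

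In $N$, every prime $p\leq y_1$ has an $n$-cycle as its Frobenius. By the Chebotarev theorem, no single field has this property for arbitrarily large $Q$. We thus obtain infinitely many fields.
\end{proof}

\begin{proposition}\label{prop:real}
Assume ERH, and let $\cA$ be a list in which every pair has a level. The data of Proposition~\ref{prop:group} are realized by infinitely many races in which $N/K$ is unramified at all finite places, and $P_\sigma$ has positive lower natural and logarithmic density for every $\sigma\in\cO(\cA)$.
\end{proposition}

\begin{proof}
Define $\Phi_j\colon E\to\R^r$ by $\Phi_j(e):=\sum_De_Ds_{\ell_j}(D)$. Then $s_{\ell_j}=m_{\ell_j}+\Phi_j\circ w$. By Proposition~\ref{prop:group}(3), we have $\Phi_j(E)+\R\one=W_{\ell_j}$ and, for every $S_n$-extension $N$,
$$Y_{2\ell_j}(u)\equiv\mu(2\ell_j)m_{2\ell_j}+\mu(\ell_j)\Phi_j(Z_w(u/\ell_j))\pmod{\R\one}.$$
If $Z_w(u/\ell_j)$ is replaced by a variable in $E$, the right hand side runs over all of $B_{2\ell_j}$ modulo $\R\one$.

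Let $\sigma\in\cO(\cA)$. By~\eqref{eq:same}, there is a non-empty open set $U_\sigma\subset E^k$, independent of $N$, with the following property. Whenever $(Z_w(u/\ell_j))_j\in U_\sigma$, each difference $Y_d(u)_{\sigma(p)}-Y_d(u)_{\sigma(q)}$ exceeds a fixed positive number, where $p<q$ and $B_d$ is the first to separate the pair. By~\eqref{eq:pair}, we then have $e^u\in P_\sigma$ as soon as $e^u$ is large and non-integral.

Apply Proposition~\ref{prop:fields} to the sets $U_\sigma$, and put $K:=N^G$ and $L:=N^H$. Property (2) there gives both density statements. Since $G$ contains no transposition, property (1) shows that $N/K$ is unramified at all finite places. Finally, $G$ is solvable and $n\geq2|G|>4$, so $N$ is the Galois closure of $K$. Distinct fields $N$ therefore give distinct races.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:real} to the list $(A)$. It remains to prove (2). By Proposition~\ref{prop:group}(4), the terms of~\eqref{eq:exact} with $\ell$ odd lie in $W_1$, and those with $\ell$ even add up to $-\lambda(x)m_2$ for some real $\lambda(x)$. The Chebotarev theorem gives $\lambda(x)\sim x^{1/2}/\log x$. So for all large $x$ we have $\lambda(x)>0$ and
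$$(\pi_1(x),\dots,\pi_r(x))\in\lambda(x)B_2\subset\lambda(x)\lambda_1A+\R\one.$$
If the coordinates of this vector are distinct, their ordering therefore belongs to $\cO(A)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:class} and~\ref{thm:order} and of Corollary~\ref{cor:h10}}\label{sec:class}

The same zeros may govern a race at several scales. The next lemma shows that this imposes no constraint on the orderings.

\begin{lemma}\label{lem:support}
Assume ERH and LI. Consider a race and a finite set $\mathcal L$ of squarefree integers. The function $u\mapsto(Z_{s_\ell}(u/\ell))_{\ell\in\mathcal L}$ has a limiting distribution on $W:=\bigoplus_{\ell\in\mathcal L}W_\ell$ as $u\to+\infty$. This distribution has full support, and gives measure zero to every affine hyperplane of $W$.
\end{lemma}

\begin{proof}
Let $q$ be the product of the elements of $\mathcal L$, and let $\rho_{\chi,\nu}$ be the $\nu$-th zero of $L(z,\chi)$ above the real axis. As in~\cite{RS}, the Kronecker--Weyl theorem and Lemma~\ref{lem:explicit}(1) show that the limiting distribution exists. It is the law of a constant vector of $W$ plus $\sum_{\nu\geq1}X_\nu$, where
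$$X_\nu:=\Big(-2\,\Re\sum_{\chi\in\Irr(G^+)}\langle s_\ell,\chi\rangle\frac{e^{iq\theta_{\chi,\nu}/\ell}}{\rho_{\chi,\nu}}\Big)_{\ell\in\mathcal L}$$
and the $\theta_{\chi,\nu}$ are independent and uniform modulo $2\pi$. By the Riemann--von Mangoldt formula~\cite[Theorem 5.8]{IK}, we have $|\rho_{\chi,\nu}|\asymp\nu/\log(\nu+1)$. So $|X_\nu|\leq\alpha_\nu$ for some $\alpha_\nu\asymp\log(\nu+1)/\nu$.

Let $e=(e_\ell)\in W$ be a unit vector. The values of $s_\ell$ span $W_\ell$, so the class functions $e_\ell\cdot s_\ell$ do not all vanish. By compactness, $|\langle e_\ell\cdot s_\ell,\chi\rangle|\gg1$ for some $\ell$ and $\chi$, uniformly in $e$. The integers $q/\ell$ are distinct. Hence $X_\nu\cdot e$ is a real trigonometric polynomial of mean zero with a Fourier coefficient of size $\gg\alpha_\nu$. Its law has no atom, and by independence neither has the law of $\sum_\nu X_\nu\cdot e$. This proves the statement on hyperplanes.

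The maximum of a real function of mean zero is at least half of its $L^1$ norm, so $\max X_\nu\cdot e\gg\alpha_\nu$. Thus the ranges of the $X_\nu$ satisfy the hypothesis of Lemma~\ref{lem:greedy}. Let $v\in W$ and $\varepsilon>0$. Give arbitrary values to $X_1,\dots,X_{\nu_0}$, with $\nu_0$ large, and apply the lemma to the following terms. Since $\sum\alpha_\nu=\infty$, for all large $\nu_1$ the sum $\sum_{\nu\leq\nu_1}X_\nu$ takes a value within $\varepsilon$ of $v$. By continuity, it is within $2\varepsilon$ of $v$ with positive probability. The rest of the series is independent of this sum, and since $\sum\alpha_\nu^2<\infty$, it has length at most $\varepsilon$ with positive probability when $\nu_1$ is large. Hence the support is $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Given a race, choose $d_0$ so that every pair which is separated by some $B_d$ is separated by one with $d\leq d_0$. With $c$ as in Lemma~\ref{lem:expansion}, consider the list
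$$\mathcal B:=(B_1,\dots,B_{d_0},\{c\}).$$
By Lemma~\ref{lem:support}, the function $(Y_d(u))_{d\leq d_0}$ has a limiting distribution with full support on $\prod_{d\leq d_0}B_d$, and the zero set of each non-zero affine function on this product has measure zero.

Let $\sigma\in S_r$. If $c_{\sigma(p)}\leq c_{\sigma(q)}$ for some $p<q$ such that no $B_d$ separates the pair, then $P_\sigma$ is bounded and $\sigma\notin\cO(\mathcal B)$. Otherwise, \eqref{eq:pair} shows that $P_\sigma$ has a logarithmic density. It is the measure of the open polyhedron in $\prod_{d\leq d_0}B_d$ cut out by the remaining inequalities in the definition of $\cO(\mathcal B)$, and it is positive exactly when this polyhedron is non-empty. The pattern of the race is therefore $\cO(\mathcal B)$.

Conversely, if $\cO(\cA)\neq\varnothing$, then by~\eqref{eq:same} the races of Proposition~\ref{prop:real} have $\cO(\mathcal B)=\cO(\cA)$.
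\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
For a list $\cA$, write $i\succ_\cA i'$ if $\{i,i'\}$ has a level $j$ and $y_i-y_{i'}$ is a positive constant on $A_j$.

A series-parallel order is described by a rooted tree with leaves $1,\dots,r$. At each internal node, the leaves below it are split into at least two sets $I_1,\dots,I_h$. These sets are either mutually incomparable or placed one above the other, with $I_1$ on top. To the node we attach, in the first case, the span of the indicator vectors $1_{I_1},\dots,1_{I_h}$, and in the second case the point $-\sum_aa1_{I_a}$. Arrange these subspaces in a list $\cA$ in which each node precedes its descendants. Each pair is first separated at its last common ancestor, so $\succ_\cA$ is the given order.

Consider the races of Proposition~\ref{prop:real}. If $i\succ_\cA i'$ and the pair has level $j$, then $y_i-y_{i'}$ is a positive constant on $B_{2\ell_j}$, so $i\succ i'$ by~\eqref{eq:pair}. If $i$ and $i'$ are incomparable, then $y_i-y_{i'}$ takes both signs on $A_j$. So each of them precedes the other in some element of $\cO(\cA)$, and leads on a set of positive lower density.

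Now assume LI and consider any race. By Lemmas~\ref{lem:expansion} and~\ref{lem:support}, its order $\succ$ is $\succ_{\mathcal B}$. We show by induction on the length of a list $\cA$ that $\succ_\cA$ is series-parallel on every non-empty set of indices. For the empty list there are no relations. Otherwise, put $i$ and $i'$ in the same group if $y_i-y_{i'}$ is constant on $A_1$. Distinct groups are mutually incomparable. Each group splits into blocks not separated by $A_1$, and these lie one above the other. On each block the order is that of the list $(A_2,\dots,A_k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:h10}]
By Theorem~\ref{thm:class}, the problem is to decide whether a non-empty set $\cO\subset S_r$ equals $\cO(\cA)$ for some list. We may delete any $A_j$ which is the level of no pair, so we may assume that $k<r$. Write each $A_j$ as a vector plus the column span of an $r\times r$ matrix. The condition $\cO(\cA)=\cO$ is a first-order formula over the ordered field $\R$ in the entries. By Tarski's theorem we can compute an equivalent Boolean combination of polynomial inequalities. By the four squares theorem, its solvability in $\Q$ reduces to that of a polynomial equation. This gives one reduction.

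For the other, we use Sturmfels' theorem~\cite{St} that Hilbert's tenth problem over $\Q$ reduces to deciding whether a finite matroid is representable over $\Q$. Given $\cO\subset S_r$, call $I\subset\{1,\dots,r-1\}$ \emph{free} if each subset of $I$ is, for some ordering in $\cO$, the set of members of $I$ which precede $r$.

Suppose that $\cO=\cO(\cA)\neq\varnothing$. For $i<r$, let $\psi_i$ be the affine function $y_{j,i}-y_{j,r}$ on $A_1\times\dots\times A_k$, where $j$ is the level of $\{i,r\}$. Then $I$ is free if and only if the $\psi_i$ with $i\in I$ take all possible combinations of strict signs. This happens if and only if their linear parts are independent. Indeed, if a non-trivial combination $\sum_{i\in I}\beta_i\psi_i$ is constant, say non-negative, then its terms with $\beta_i\neq0$ cannot all be negative. So the free sets are the independent sets of a matroid representable over $\Q$.

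Conversely, the matroid of vectors $v_1,\dots,v_{r-1}\in\Q^h$ arises in this way from the single subspace
$$\{(v_1\cdot y+1,\ v_2\cdot y+2,\ \dots,\ v_{r-1}\cdot y+r-1,\ 0)\colon y\in\R^h\}.$$
Hence a matroid on $r-1$ elements is representable over $\Q$ if and only if one of the finitely many non-empty $\cO\subset S_r$ whose free sets are its independent sets is a pattern.
\end{proof}

\section{Examples}\label{sec:examples}

The groups of Section~\ref{sec:groups} are far from minimal. For a small example, let $G\simeq(\Z/2\Z)^3$ be the subgroup of $G^+=S_{10}$ generated by $(1\,2)(3\,4)$, $(3\,4)(5\,6)$ and $\tau:=(7\,8)(9\,10)$, and let $H:=\langle(3\,4)(5\,6)\rangle$. The non-trivial cosets of $H$ are
\begin{align*}
\widetilde C_1&=\{(1\,2)(3\,4)\tau,\ (1\,2)(5\,6)\tau\},\\
\widetilde C_2&=\{(3\,4)(5\,6)\tau,\ \tau\},\\
\widetilde C_3&=\{(1\,2)(3\,4),\ (1\,2)(5\,6)\}.
\end{align*}
They contain respectively $2$, $1$ and $0$ products of four transpositions, and their other elements are products of two transpositions. So $W_\ell$ is spanned by $(2,1,0)$ and $(0,1,2)$ for odd $\ell$, and $W_\ell=0$ for even $\ell$.

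Let $N/\Q$ be any $S_{10}$-extension satisfying Proposition~\ref{prop:fields}(1), and put $K=N^G$ and $L=N^H$. Then $L/K$ is biquadratic, and~\eqref{eq:exact} gives, unconditionally and for every $x$,
$$\pi(x;L/K,C_2)=\tfrac12\big(\pi(x;L/K,C_1)+\pi(x;L/K,C_3)\big).$$
Under ERH, Proposition~\ref{prop:fields} provides infinitely many $N$ for which each of $C_1$ and $C_3$ leads the other on a set of positive lower density. In these races no pair has an extreme bias, and yet $C_2$ is never alone in first or in last place.

Theorem~\ref{thm:class} also gives the full answer for $r=3$. Modulo $\R\one$, the six orderings are the sectors into which the three lines $y_i=y_{i'}$ cut a plane. If $A_1$ separates every pair, it is a point, a line or the plane. It then meets one sector, two opposite sectors, three or four consecutive sectors, or all six. If $A_1$ is one of the three lines, or a non-zero point on one of them, a further subspace breaks the remaining tie. This adds the other pairs of sectors, and the complements of pairs of opposite sectors. Under ERH and LI these are all the non-empty patterns. In particular, if five orderings of three contestants have positive density, then so does the sixth.

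\end{document}
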